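\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\w}{\wedge}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Rs}{\mathcal{R}}

\title{Generalizing the Kodama State:\\ A Complete Family for Real Immirzi Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randono proposed a family of Kodama states for real values of the Immirzi
parameter $\beta$. They satisfy the Hamiltonian constraint when the Levi-Civita
curvature is replaced by an operator defined to have them as eigenstates. We use
instead the curvature of the triad operator itself, defined by point splitting
so that the constraint algebra closes. The proposed states then fail, and so
does every state with a local exponent that contains de Sitter space, unless
$\beta=\pm i$. We go on to construct and classify solutions of all the
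constraints, to all orders in a large volume expansion and with no symmetry
reduction. There is one for each local conformal invariant of a three-metric.
They are pure phase for real $\beta$ and real invariants, and one of them
reduces exactly to the Kodama state at $\beta=\pm i$. Its phase is Randono's
exponent plus an integral of the squared Weyl curvature. The family is complete:
it contains every future asymptotically de Sitter vacuum spacetime with a
generic compact boundary, and it spans the square integrable functions of the
boundary geometry for any probability measure. The expansion is asymptotic, and
we prove that no smooth real solution near de Sitter space can replace it.
\end{abstract}

\section{Introduction}

Perturbative quantum gravity obtains an expanding universe by assuming one. A
background independent theory has to find it among the solutions of the
constraints, and most explicit solutions rely on a symmetry reduction. The
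Kodama state is the best known exception \cite{Kodama,Smolin}. It is the
exponential of the Chern-Simons functional of the self-dual connection, it
solves the constraints with a cosmological constant $\lambda$, and de Sitter
space is one of its classical trajectories.

The self-dual connection is complex, and the doubts about the norm and energy of
the state are tied to this fact \cite{Witten,FS}. Recent work meets them inside
the complex theory, with a holomorphic inner product \cite{AHF,ABKP} or a choice
of integration contour \cite{AB}. Randono \cite{R1,R2} took another route and
passed to the real Ashtekar-Barbero connection \cite{Barbero}. He obtained a
family of pure phase states labelled by a three-curvature, which resemble
momentum eigenstates. Related states were studied by Wieland \cite{Wieland} and
Magueijo \cite{Magueijo}.

\subsection{Problems}

The real construction leaves three matters unsettled.
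\begin{itemize}
\item \textbf{The Curvature Operator:} For real $\beta$ the Hamiltonian
constraint contains the Levi-Civita curvature of the triad. In \cite{R1} this is
represented by an operator defined to be diagonal on the proposed states, and
its consistency is left open. The state of \cite{Wieland} does not satisfy the
conditions that tie the spin connection to the triad. Alexandrov, Speziale and
Zlosnik \cite{ASZ} point out that the Kodama state ceases to be a solution once
these conditions are solved.
\item \textbf{Invariance:} A nonzero curvature label breaks gauge and
diffeomorphism invariance. It is restored in \cite{R1} by an average over an
undefined measure.
\item \textbf{Completeness:} The states were related to first order
perturbations of de Sitter space \cite{R2}. It is not known whether any such
family describes the general nonlinear solution.
\end{itemize}

\subsection{Resolution}

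We take $\lambda>0$ and prove the following in the full theory.
\begin{enumerate}
\item[I.] The curvature of the triad operator can be defined on a space of
states containing those of \cite{R1}, with no anomaly in the constraint algebra.
With this operator the states of \cite{R1} are not solutions, and no local
exponent can repair them (Section 2).
\item[II.] For every $\beta\neq0$ there are invariant solutions of all the
constraints, to all orders in a large volume expansion. They are classified by
local conformal invariants, and they include a deformation of the Kodama state
to real $\beta$ (Sections 3.1--3.3).
\item[III.] Their phase has a closed form on classical spacetimes (Section 3.4).
\item[IV.] The family is complete, both classically and in the inner product
(Sections 3.5 and 3.6).
\end{enumerate}

Several of our tools come from the metric formulation. The gradient expansion of
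the Hamilton-Jacobi equation, and the use of the constraint algebra as its
integrability condition, are due to Parry, Salopek and Stewart \cite{PSS}; see
also \cite{dBVV}. That Wheeler-DeWitt wave functions approach a universal phase
times a Weyl invariant functional at large volume was shown in
\cite{Freidel,CCGPR}. The relation between the on-shell action, the squared Weyl
curvature and the boundary Cotton tensor appears in \cite{Anderson,MO,Maldacena}.
To our knowledge the solutions for the real connection, the obstructions of
Section 2.3 and the completeness of the local labels are new.

\section{Local Extensions of the Kodama State}

\subsection{Gravity in real variables}

Space is a closed, connected, oriented three-manifold $M$. We use units in which
$\lambda=3$, and write $\ell^2$ for the dimensionless number
$8\pi G\hbar\lambda/3$. Internal indices are contracted in wedge products, and
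$[u,v]^i=\epsilon_{ijk}u^j\w v^k$. Given a positively oriented triad $e$, we put
$\Sigma=\frac12[e,e]$ and identify a one-form $u^i=u_{ij}e^j$ with its matrix.
Then
\begin{equation}
u\w[e,v]=2Q(u,v)\,\vol,\qquad Q(u,v)=\tfrac12(\tr u\,\tr v-\tr uv).
\end{equation}
The form $Q$ is nondegenerate, so $v\mapsto[e,v]$ is invertible. Scalars are
integrated against $\vol$, and $V=\int\vol$.

The spin connection $\Gamma$ is defined by $De=de+[\Gamma,e]=0$. Its curvature
is $R=-[e,P]$, where $P=\mathrm{Ric}-\frac14\Rs g$ and $\Rs$ is the scalar
curvature. The Cotton tensor $c$ is defined by $DP^i=c_{ij}\Sigma^j$ and is
symmetric and traceless. The Chern-Simons functional is
$Y[A]=\int A\w dA+\frac13A\w[A,A]$, and $\delta Y=2\int\delta A\w F$. Varying
$De=0$ gives
\begin{equation}\label{vargamma}
\int\Sigma\w\delta\Gamma=0,\qquad \delta Y[\Gamma]=2\int\delta e\w DP .
\end{equation}
In particular $Y[\Gamma]$ is Weyl invariant. We shall also use
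\begin{equation}\label{shift}
Y[\Gamma+u]=Y[\Gamma]+\int\big(2u\w R+u\w Du\big)+2\int\det u .
\end{equation}

The connection is $A=\Gamma+\beta K$, where $K$ is the extrinsic
curvature.\footnote{Some signs differ from those of \cite{R1}, where
$A=\Gamma-\beta K$. When $\beta$ or the exponent of a state is complex, the
formulas are to be read holomorphically.} The triad acts by
$\hat\Sigma=-i\ell^2\beta\,\delta/\delta A$. The Gauss and diffeomorphism
constraints generate the usual transformations of $A$. With
$\mu=1+\beta^{-2}$, the Hamiltonian constraint in the form used in \cite{R1} is
\begin{equation}\label{CH}
C_H(N)=\int N e\w\big(\mu R-\beta^{-2}F+\Sigma\big)
      =\int N e\w\big(\mathcal E-\beta^{-1}\mathcal B\big).
\end{equation}
Here $\mathcal E=R-\frac12[K,K]+\Sigma$ and $\mathcal B=DK$ are, on shell, the
electric and magnetic parts of the Weyl curvature. The Gauss constraint makes
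$K$ symmetric, and then $e\w\mathcal B=0$ and
\begin{equation}\label{chi}
C_H(N)=-\int N\chi,\qquad \chi=Q(K,K)+\tfrac12\Rs-3 .
\end{equation}

\subsection{The Levi-Civita curvature operator}

A functional is \emph{local} if it is the integral of a smooth function of
finitely many derivatives of its arguments. Let $\mathcal D$ be spanned by the
wave functions $U_1\cdots U_n\,e^{iS/\ell^2}$, where $S$ and the $U_j$ are local
functionals of $A$. We work on open sets of connections on which
$\beta\,\delta S/\delta A=\frac12[e,e]$ for some triad $e$. For a local function
$f(A,\Sigma)$ on phase space, write $f[S]=f(A,\beta\,\delta S/\delta A)$.

To define a monomial in $\hat\Sigma$ and its derivatives, we put the factors at
distinct points, to the right of $A$, and merge the points afterwards. The
second and higher functional derivatives of a local $S$ vanish at distinct
points. The limit therefore exists, and it is
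\begin{equation}\label{op}
\hat f\,e^{iS/\ell^2}=f[S]\,e^{iS/\ell^2}.
\end{equation}
This is the point-split form of DeWitt's rule for coincident derivatives
\cite{DeWitt}; see \cite{TW} on the need for a regulator. The other generators
of $\mathcal D$ arise by replacing $S$ with $S+\sum s_jU_j$ and differentiating
in the $s_j$. The same limit gives the corresponding derivatives of (\ref{op}).

At a given connection and a given point, these limits are the moments of a
distribution of finite support on the space of jets of $\Sigma$. Such a
distribution is determined by its moments, and it can be applied to any smooth
function. Thus (\ref{op}) defines $\hat f$ on $\mathcal D$ unambiguously even
when $f$ is not polynomial. Taking $f=\int\alpha\w R[e]$, with $\alpha$ a test
form, we obtain the Levi-Civita curvature of the triad operator.

\emph{These operators represent the Poisson algebra of local functionals.} To
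see this, note that $f_2[S]$ is again local, so that
\begin{equation}
\hat f_1\hat f_2\,e^{iS/\ell^2}=\Big(f_1[S]f_2[S]
-i\ell^2\beta\int\frac{\delta f_1}{\delta\Sigma}\w
\frac{\delta (f_2[S])}{\delta A}\Big)e^{iS/\ell^2}.
\end{equation}
By the chain rule the last derivative is $\delta f_2/\delta A$ plus $\beta$
times the Hessian of $S$ applied to $\delta f_2/\delta\Sigma$. The Hessian is
symmetric and drops out of the commutator, which leaves
\begin{equation}
[\hat f_1,\hat f_2]=i\ell^2\,\widehat{\{f_1,f_2\}},\qquad
\{f_1,f_2\}=\beta\int\Big(\frac{\delta f_1}{\delta A}\w
\frac{\delta f_2}{\delta\Sigma}-(1\leftrightarrow2)\Big).
\end{equation}
Differentiation in the $s_j$ extends this to all of $\mathcal D$. The
constraints are local, and so are their brackets, structure functions included.
Their algebra therefore has no anomaly.

\subsection{Imposing the Hamiltonian constraint}

In our conventions the states of \cite{R1} have the exponent
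\begin{equation}
S_{R_0}=\frac{1}{2\beta^3}Y[A]-\frac{\mu}{\beta}\int A\w R_0 ,
\end{equation}
where $R_0$ is a fixed curvature. Their triad is given by
$\Sigma=\beta^{-2}F-\mu R_0$, and hence
\begin{equation}
C_H(N)[S_{R_0}]=\mu\int Ne\w(R[e]-R_0).
\end{equation}
Take $A=s\beta\bar e$ with $\bar e$ a fixed triad and $s$ large. Then
$e=s(\bar e+O(1/s))$, and the right side is
$\mu s\int N\bar e\w(R[\bar e]-R_0)+O(1)$. We can change the scalar curvature of
$\bar e$ at a point without changing $\bar e$ there, so this does not vanish
identically. \emph{None of these states solves the constraint when $\mu\ne0$.}
Another ordering would only add terms carrying powers of $\ell^2$.

The failure is not an accident of this ansatz. On a cubic torus, de Sitter space
is $A=\beta a\,dx$, $\Sigma=a^2\Sigma_0$, with $a=e^t$ and
$\Sigma_0=\frac12[dx,dx]$. Say that $S$ \emph{contains de Sitter space} if, for
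$t$ in some interval, it is smooth near these connections and
$\beta\,\delta S/\delta A$ takes these values on them. We require it to be
invariant under small gauge transformations and orientation preserving
diffeomorphisms. Suppose that such an $S$ satisfies $C_H(N)[S]=0$. We claim:
\begin{enumerate}
\item[(a)] \emph{If $\delta S/\delta A$ is a covariant function of finitely many
derivatives of $A$, real or complex, then $\beta=\pm i$.}
\item[(b)] \emph{If $\beta$ is real, then $S$ cannot be real, whether it is
local or not.}
\end{enumerate}

To prove both, consider the four-dimensional space of transverse traceless
perturbations $\delta e=ah$ with wave vector $\pm\kappa\hat z$. These are the
modes of that wave vector which change sign under a quarter turn about $\hat z$,
so the Hessian of $S$ preserves this space. On it $\curl=\kappa\sigma$, where
$\sigma$ is symmetric and $\sigma^2=1$. Put $x=\kappa/a$. The linearized
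Einstein equation is $\ddot h+3\dot h+x^2h=0$, and $\delta\Gamma=\curl h$. The
matrices of $\delta A$ and $\delta\Sigma/\beta$ in the bases $dx$ and $\Sigma_0$
are
\begin{equation}
q=\kappa\sigma h+\beta a(h+\dot h),\qquad p=-a^2h/\beta .
\end{equation}
They obey
\begin{equation}\label{lin}
\dot q=\Big(\frac{x\sigma}{\beta}-1\Big)q+\frac{\beta^2}{a}(\mu x^2-2)p,\qquad
\dot p=\Big(1-\frac{x\sigma}{\beta}\Big)p-\frac{a}{\beta^2}q .
\end{equation}
Differentiating $C_H(1)[S]=0$ twice shows that this evolution preserves the
graph $p=\mathsf H(t)q$ of the Hessian. For $y=\beta^2x\mathsf H/a$ this is the
Riccati equation
\begin{equation}\label{ric}
-\frac{\dot y}{x}=\frac{dy}{dx}
=\Big(1-\frac{2}{x^2}\Big)y^2+\Big(\sigma+\frac{y}{\beta}\Big)^2 .
\end{equation}

In case (a) the Hessian is a differential operator with constant coefficients
that commutes with all rotations. On a plane wave of definite helicity, $y$ is
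therefore a scalar polynomial in $\kappa$, with coefficients depending on $t$
and no constant term. It cannot be zero, by (\ref{ric}). Let $d\ge1$ be its
degree and $y_d$ its leading coefficient. After multiplying (\ref{ric}) by $x$,
the only term of degree $2d+1$ is $\mu y_d^2\kappa^{2d+1}/a$. Hence $\mu=0$.

In case (b), $y$ is a real symmetric matrix. Take a unit vector $v$ with
$\sigma v=v$, and put $\eta=v\cdot yv$. For $x\ge2$ the Cauchy-Schwarz
inequality gives
\begin{equation}
\frac{d\eta}{dx}\ \ge\ \tfrac12\eta^2+(1+\eta/\beta)^2\ \ge\ \epsilon(1+\eta^2),
\end{equation}
where $\epsilon>0$ depends only on $\beta$. So $\arctan\eta$ grows at least at
the rate $\epsilon$, and $\eta$ cannot stay finite on an interval of $x$ longer
than $\pi/\epsilon$. A fixed interval of $t$ corresponds to an interval of $x$
whose length is proportional to $\kappa$. Taking $\kappa$ large gives a
contradiction.

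\subsection{Resolution}

By (a), a real Kodama state needs infinitely many derivatives in its exponent.
By (b), these cannot add up to a smooth real solution, because gravitons shorter
than the horizon produce caustics. What remains possible is an asymptotic
expansion for long wavelengths, whose phase continues through the caustics as a
function on classical solutions. We now construct both.

\section{The Generalized Kodama States}

\subsection{Form of the states}

The curvature of a connection defines a geometry, as in \cite{CJD}. Define the
\emph{magnetic triad} $b[A]$ and a one-form $\tau$ by
\begin{equation}\label{bdef}
F[A]=\tfrac12\beta^2[b,b],\qquad \tau=A-\Gamma[b]-\beta b .
\end{equation}
Both are local functions of $A$, and together they satisfy
\begin{equation}\label{tau}
R[b]+D\tau+\beta[b,\tau]+\tfrac12[\tau,\tau]=0 .
\end{equation}

A \emph{tensor of order $n$} is a covariant smooth function of finitely many
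derivatives of a triad, whose frame components scale as $s^{-n}$ when the triad
is multiplied by a constant $s$. It need only be defined where $c\neq0$, and we
call it \emph{regular} if it is smooth for all triads. A \emph{functional of
order $n$} is the integral of such a scalar. At $n=3$ we also allow a multiple
of $Y[\Gamma]$. We write $O(n)$ for a series of terms of order at least $n$.

Iteration of (\ref{tau}) gives a unique solution that is $O(2)$, namely
$\tau=P/\beta+O(3)$. On any ray $A=A_0+s\beta\bar e$ we have
$b=s(\bar e+O(1/s))$, and the frame components of $\tau$ tend to zero. The
series is then the asymptotic expansion of $\tau$ as $s\to\infty$. This is our
large volume regime.

We look for states
\begin{equation}\label{ansatz}
\Psi=e^{iS/\ell^2},\qquad
S=\frac{1}{2\beta^3}Y[A]+\sum_{n\ge2}U_n\big[b[A]\big],
\end{equation}
with $U_n$ of order $n$. Every term is a local functional of $A$, and satisfies
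the Gauss and diffeomorphism constraints exactly. A \emph{label} is a Weyl
invariant functional $W$ of order three. Our main result is the following.

\emph{For every $\beta\ne0$ and every label $W$ there is exactly one series
(\ref{ansatz}) with $U_3=W-Y[\Gamma]/2\beta^3$ such that $\hat C_H(N)\Psi=0$ for
all $N$, to all orders. There are no other solutions of this form.}

We call this state $\Psi_W$. In terms of ordinary functionals, its truncation at
order $m\ge3$ lies in $\mathcal D$ and satisfies
$\hat C_H(N)\Psi=O(s^{2-m})\Psi$ on the rays above.

\subsection{The Hamiltonian constraint}

We first pass to the triad. Write the variation of $U=\sum U_n$ as
$\delta U=\int v\w[b,\delta b]$, where $v=O(2)$. Since
$\beta^2[b,\delta b]=D_A\delta A$, the triad of the state is given by
\begin{equation}
\Sigma=\beta\frac{\delta S}{\delta A}=\tfrac12[b,b]+\beta^{-1}D_Av .
\end{equation}
Thus $e=b+O(2)$ and $K=(A-\Gamma[e])/\beta=e+O(2)$, and we can invert the first
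series to express everything in terms of $e$. By (\ref{vargamma}),
$\delta S=\int\Sigma\w\delta K$. The Legendre transform
$\tilde S=S-\int K\w\Sigma$ therefore satisfies
\begin{equation}\label{Stilde}
\delta\tilde S=-2\int Q(K,\delta e),\qquad
\tilde S=-2V+\sum_{n\ge2}\tilde S_n[e],
\end{equation}
where the second equation follows from (\ref{shift}).

The steps can be reversed. Any series $\tilde S$ of this form defines
$K=e+\sum_{n\ge2}K_n$ by the first equation in (\ref{Stilde}), and hence
$A=\Gamma+\beta K$. Its magnetic triad is $b=e+O(2)$, which can be inverted. Its
$\tau$ is $O(2)$ and so is the series solution of (\ref{tau}). By (\ref{shift}),
$S=\tilde S+\int K\w\Sigma$ then has the form (\ref{ansatz}). The two series
describe the same points of phase space. By (\ref{op}) and (\ref{chi}), it
remains to solve $\chi=0$ for $\tilde S$.

The terms of $\chi$ are
\begin{equation}
\chi_2=2\tr K_2+\tfrac12\Rs,\qquad
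\chi_n=2\tr K_n+\sum_{j=2}^{n-2}Q(K_j,K_{n-j})\quad(n\ge3).
\end{equation}
Under the Weyl variation $\delta_Ne=Ne$ we have
$\delta_N\tilde S_n=-2\int N\tr K_n$. Hence $\chi_3=0$ exactly when
$\tilde S_3$ is a label $W$. For $N=1$ the variation is $(3-n)\tilde S_n$. So
the integrated equations $\int\chi_n=0$ with $n\neq3$ are equivalent to
\begin{equation}\label{rec}
\tilde S_2=\frac12\int\Rs,\qquad
\tilde S_n=-\frac{1}{n-3}\sum_{j=2}^{n-2}\int Q(K_j,K_{n-j})\quad(n\ge4).
\end{equation}
These determine the series uniquely from $W$.

We must show that this series solves $\chi=0$ at each point. Let $X_N$ be the
variation $\delta e=NK$, or $\delta g_{ab}=2NK_{ab}$. The momentum
\[
\pi^{ab}=\frac{\delta\tilde S}{\delta g_{ab}}
=\tfrac12\sqrt g\,(K^{ab}-g^{ab}\tr K)
\]
is divergence free, because $\tilde S$ is diffeomorphism invariant. Regard
$\chi$ as a function of $g$ and $\pi$. Then $X_N\int N'\chi$ has three parts:
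\begin{itemize}
\item The variation of $\pi$ gives $-4\tilde S''(N'K,NK)$, where $\tilde S''$ is
the Hessian with respect to $g$.
\item The derivative terms in $\delta\Rs$ give
$-2\int d^3x\,\pi^{ab}\partial_aN\partial_bN'$.
\item All remaining terms contain the lapses only through the product $NN'$.
\end{itemize}
Each part is symmetric in $N$ and $N'$. Suppose that $\chi_n$ is the first
nonzero term of $\chi$, so that $n\neq3$. Since $X_N$ equals $\delta_N$ up to
terms that raise the order, we obtain
\begin{equation}
\delta_N\int N'\chi_n=\delta_{N'}\int N\chi_n .
\end{equation}
Set $N=1$. The right side vanishes, because $\int\chi_n=0$ identically. The left
side is $(3-n)\int N'\chi_n$. Thus $\chi_n=0$, a contradiction. This proves
existence and uniqueness. The relation between $W$ and $U_3$ is derived next.

\subsection{Properties of the real states}

The recursion (\ref{rec}) gives $K_2=-P$ and $\tilde S_4=-\int Q(P,P)$. Then
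$F=\beta^2(\Sigma-\mu[e,P])+O(3)$, so that $e=b+\mu P+O(3)$. By (\ref{vargamma})
and (\ref{Stilde}), $S[A]$ is the stationary value of
\begin{equation}
\Phi(e)=\tilde S[e]+\beta^{-1}\int(A-\Gamma[e])\w\Sigma[e].
\end{equation}
At lowest order, the part of $\Phi$ quadratic in a displacement $u$ of the triad
is $-\int Q(u,u)$. Hence $S=\Phi(b)+\mu^2\int Q(P,P)+O(5)$. With all geometric
quantities now built from $b$, we have
\begin{align*}
\Phi(b)&=V+\frac1\beta\int\tr\tau+\frac12\int\Rs+W-\int Q(P,P)+O(5),\\
\frac{Y[A]}{2\beta^3}&=V+\frac1\beta\int\tr\tau-\frac{1}{2\beta^2}\int\Rs
+\frac{Y[\Gamma]}{2\beta^3}-\frac{1}{\beta^4}\int Q(P,P)+O(5),
\end{align*}
where the second line is (\ref{shift}) with $u=\beta b+\tau$. Subtracting, and
using $\mu^2-1+\beta^{-4}=2\mu/\beta^2$, we find
\begin{equation}\label{state}
S=\frac{Y[A]-Y[\Gamma]}{2\beta^3}+W+\frac{\mu}{2}\int\Rs
+\frac{2\mu}{\beta^2}\int Q(P,P)+O(5).
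\end{equation}
This completes the proof of the main result. Every step has real coefficients,
so $\Psi_W$ is pure phase when $\beta$ and $W$ are real.

Write $W=-\frac\theta2Y[\Gamma]+w$, where $w$ is the integral of a scalar. A
regular scalar of order three is smooth and homogeneous in the curvature and its
derivatives. It is therefore linear in $\nabla\mathrm{Ric}$, and the only
contraction, $\epsilon^{abc}\nabla_a\mathrm{Ric}_{bc}$, vanishes. \emph{The
regular states thus form the one-parameter family $w=0$.}

Among them is the state with $\theta=1/\beta$:
\begin{equation}\label{realK}
S_\beta=\frac{Y[A]}{2\beta^3}+\mu\Big(\frac12\int\Rs-\frac{1}{2\beta}Y[\Gamma]
+\frac{2}{\beta^2}\int Q(P,P)+O(5)\Big).
\end{equation}
At $\beta=\pm i$ the exponent $Y[A]/2\beta^3$ solves (\ref{CH}) by itself, and
it has $U_3=0$, as (\ref{realK}) does. By uniqueness the two agree. The
coefficients of the $U_n$ are Laurent polynomials in $\beta$, so each contains
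the factor $\mu$, as we have written. \emph{The state (\ref{realK}) is a
solution for every $\beta\ne0$, is pure phase for real $\beta$, and is exactly
the Kodama state at $\beta=\pm i$.} By (a), its series terminates for no other
$\beta$.

Under an $SU(2)$ gauge transformation of unit winding, $Y[A]$ and $Y[\Gamma]$
shift by the same amount, $\pm16\pi^2$. So $\Psi_W$ is invariant under large
gauge transformations exactly when $4\pi\theta/\ell^2$ is an integer. For
$\theta=1/\beta$ this is the condition found in \cite{Wieland}.

\subsection{The phase in closed form}

We use the following theorem of Friedrich \cite{Friedrich}. Let $\gamma$ be a
smooth metric on $M$ and $T^{ab}$ a smooth transverse traceless tensor. Then
there is a vacuum spacetime with smooth future conformal boundary $(M,\gamma)$
whose rescaled electric Weyl tensor at the boundary is $2T$. It is unique near
the boundary, and all vacuum spacetimes with such a boundary arise in this way.

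Near the boundary the metric is $-dt^2+e^ie^i$ with $\partial_te=K$. The
rescaled triad $e^{-t}e$ is smooth in $e^{-t}$, and its Taylor series is
determined by $\gamma$ and $T$ \cite{FG}. In frame components
$K=1+O(e^{-2t})$, and the Weyl tensor is $O(e^{-3t})$. The normalization of $T$
is such that
\begin{equation}
\lim_{t\to\infty}\int\delta e\w\mathcal E=\int T^{ab}\delta\gamma_{ab}.
\end{equation}
The gradient of a label is transverse and traceless. For a real label $W$, let
$\mathcal L_W$ consist of the spacetimes with
$\int T^{ab}\delta\gamma_{ab}=\delta W[\gamma]$. There is one for each $\gamma$
in the domain of $W$.

Let $A_\pm$ be the self-dual and anti-self-dual connections of the spacetime,
which restrict to $\Gamma\pm iK$ on a slice. Put
$\Sigma_\pm=\Sigma\mp ie^0\w e$ and $Z_\pm=F_\pm+\Sigma_\pm$. In Pleba\'nski's
form \cite{Plebanski} the field equations say that $D_\pm\Sigma_\pm=0$ and
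$Z_\pm^i=\psi_\pm^{ij}\Sigma_\pm^j$, with $\psi_\pm$ symmetric and traceless. On
a slice, $Z_\pm=\mathcal E\pm i\mathcal B$. For any Cauchy slice define
\begin{equation}\label{closed}
S_\pm=\pm\frac i2\Big(Y[A_\pm]+\int_{\rm future}Z_\pm\w Z_\pm\Big),\qquad
S=\tfrac12(S_++S_-)+W[\gamma].
\end{equation}
The integral over the future of the slice converges, since its integrand is
$O(e^{-3t})\,dt$.

\emph{Along every smooth family of spacetimes in $\mathcal L_W$ and Cauchy
slices in them, $\delta S=\beta^{-1}\int\Sigma\w\delta A$. The series of
Section 3.2 is the late time expansion of (\ref{closed}).}

For the first statement, note that
$\Sigma^i_\pm\w\Sigma^j_\pm\propto\delta^{ij}$ for every tetrad, so that
$\delta\Sigma_\pm\w Z_\pm=0$. Since also $D_\pm Z_\pm=0$, we have
$\delta(Z_\pm\w Z_\pm)=2\,d(\delta A_\pm\w Z_\pm)$. Stokes' theorem gives
\begin{equation}
\delta S_\pm=\mp i\int\delta A_\pm\w\Sigma
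\pm i\lim_{t\to\infty}\int\delta A_\pm\w Z_\pm .
\end{equation}
The first term is $\int\Sigma\w\delta K$, by (\ref{vargamma}). In coordinate
components at late times, $\delta A_\pm=\pm i\,\delta e+O(1)$ and
$Z_\pm=O(e^{-t})$. The second term is therefore
$-\lim\int\delta e\w(\mathcal E\pm i\mathcal B)$. Its average over the two signs
cancels $\delta W$, which proves the statement.

For the second, use the series $K[e]$ to solve $\partial_te=K[e]$ in powers of
$e^{-t}$, with boundary metric $\gamma$. Because $\tilde S$ solves the
Hamilton-Jacobi equation, the result is a formal Einstein metric. It has
$\mathcal E=-[e,K_3]+O(4)$, and $\delta W=-\int\delta e\w[e,K_3]$ by
(\ref{Stilde}). It thus has the boundary data of the spacetime in
$\mathcal L_W$, and is its Taylor series. The two phases then have the same time
derivative $\int\Sigma\w\dot K$ to all orders. Finally, by (\ref{shift}),
\begin{align*}
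\tfrac12(S_++S_-)&=\int\det K-\int K\w R+O(e^{-3t})\\
&=\int\tr K-2V+\tfrac12\int\Rs+O(e^{-t}).
\end{align*}
Comparison with $\tilde S+\int\tr K$ shows that the difference of the phases
tends to zero. They therefore agree to all orders.

The regular states have a simpler form. We have
$\sum_\pm Z_\pm\w Z_\pm=\sum_\pm F_\pm\w F_\pm$, which is exact. Together with
(\ref{shift}) this gives $S_+-S_-=iY[\Gamma[\gamma]]$, and so
\begin{equation}
S=\alpha_+S_++\alpha_-S_-,\qquad \alpha_\pm=\tfrac12(1\pm i\theta).
\end{equation}
For $\theta=1/\beta$, another use of (\ref{shift}) turns this into
\begin{align}\label{randono}
S_\beta={}&\frac{1}{2\beta^3}\Big(Y[A]-(1+\beta^2)Y[\Gamma]
-2\beta(1+\beta^2)\int K\w R\Big)\nonumber\\
&+\frac i2\int_{\rm future}\big(\alpha_+Z_+\w Z_+-\alpha_-Z_-\w Z_-\big).
\end{align}
The first line is the exponent of \cite{R1}, with $\Gamma$ belonging to the
actual triad of the slice instead of a fixed label. The second line is the term
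that was dropped in the approximation of \cite{R2}, and it begins at sixth
order. The condition $\mathcal E=\mathcal B/\beta$, which \cite{R1} imposes on
every slice, is required here only at infinity.

\subsection{Completeness}

We now show that there are enough local labels. Where $c\neq0$, the metric
$\hat g=|c|^{2/3}g$ is Weyl invariant. From its scalar curvature and Laplacian
define
\begin{equation}
I^m=\hat\Delta^m\hat\Rs,\qquad I=(I^0,\dots,I^6):M\to\mathbb R^7 .
\end{equation}
Call $g$ \emph{generic} if $c$ vanishes nowhere and $I$ is an embedding. We use
these invariants as coordinates, an idea due to Bergmann and Komar \cite{BK}.

\emph{Generic metrics are open and dense in the smooth topology.} Openness is
clear. For density, recall that the principal symbol $\sigma_c(\xi)$ of the
Cotton tensor has as its image the traceless symmetric tensors transverse to
$\xi$. As $\xi$ varies these span all traceless symmetric tensors. It follows
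that $c=0$ has codimension five among jets of metrics. It also follows that,
wherever $c\ne0$, the polynomial $\rho(\xi)=c^{ab}\sigma_c(\xi)_{ab}$ is not
zero.

The highest derivatives in $\hat\Rs$ come from $\Delta\log|c|$. Hence $I^m$ has
differential order $5+2m$, with symbol a nonzero multiple of
$|\xi|^{2m+2}\rho(\xi)$. The three derivatives $\partial_aI^m$ have order
$6+2m$, with the linearly independent symbols $\xi_a|\xi|^{2m+2}\rho(\xi)$. The
map from jets of $g$ to $(I,\partial I)$ is therefore triangular, with
surjective diagonal blocks, and so is a submersion.

Failure of $I$ to be an immersion thus has codimension at least five. A double
point of $I$ has codimension seven in pairs of jets. By the multijet
transversality theorem \cite{GG}, a residual set of metrics avoids the
conditions of codimension five on the three-dimensional $M$, and that of
codimension seven on the six-dimensional space of pairs. This proves density.

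For any smooth function $f$, symmetric tensor $J$ and three-form $\omega$ on
$\mathbb R^7$, the functionals
\begin{equation}\label{labels}
\int f(I)\,\widehat{\vol},\qquad
\int\hat g^{ab}(I^*J)_{ab}\,\widehat{\vol},\qquad \int I^*\omega
\end{equation}
are labels. \emph{Every vacuum spacetime with a smooth, generic future boundary
on $M$ belongs to $\mathcal L_W$ for a real label of the second kind.}

To see this, let its boundary data be $(\gamma,T)$, scaled so that
$\gamma=\hat\gamma$. Choose a smooth map $r$ from a tubular neighbourhood of
$I_\gamma(M)$ to $M$ with $r\circ I_\gamma=\mathrm{id}$. Take $J=-r^*T$ near
$I_\gamma(M)$, cut off further away, and call the resulting label $W_T$. For $g$
near $\gamma$ the map $\phi=r\circ I_g$ is a diffeomorphism, and
\begin{equation}\label{WT}
W_T[g]=-\int g'^{ab}\,T_{ab}\,\vol',\qquad g'=\phi_*\hat g .
\end{equation}
At $\gamma$ the variation $\delta g'$ differs from $\delta g$ by a Weyl
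rescaling and a Lie derivative. Neither contributes, because $T$ is traceless
and transverse. Hence $\delta W_T=\int T^{ab}\delta g_{ab}$, as required.

The label (\ref{WT}) is linear in $T$. The states $\Psi_{W_T}$ thus play the
role of the momentum eigenstates sought in \cite{R1}. Their momentum has two
components per point, and they are diffeomorphism invariant without averaging.

\subsection{The inner product}

Fix real $\beta$ and $\theta$, and let $w$ be real. By (\ref{state}), on every
large volume ray with $\bar e$ a triad for $\gamma$,
\begin{equation}
\overline{\Psi_{W'}}\,\Psi_W\ \longrightarrow\
\exp\big(i(w[\gamma]-w'[\gamma])/\ell^2\big).
\end{equation}
The limit does not depend on $A_0$, on the gauge, or on the conformal factor of
$\gamma$, which specifies how the slice approaches infinity. Following
\cite{CCGPR}, we integrate it over boundary geometries. In place of a formal
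measure, take any Borel probability measure $\nu$ on the generic metrics, and
set
\begin{equation}\label{ip}
\langle\Psi_{W'}|\Psi_W\rangle
=\int d\nu(\gamma)\,e^{i(w[\gamma]-w'[\gamma])/\ell^2}.
\end{equation}
Every state has unit norm. \emph{For every $\nu$, the states span a dense
subspace of the square integrable Borel functions invariant under Weyl
transformations and orientation preserving diffeomorphisms.}

To prove this, we first show that the labels (\ref{labels}) separate generic
conformal geometries. Suppose they agree on $g$ and $g'$. The first kind shows
that $I_g$ and $I_{g'}$ have the same image, carrying the same measure. The
second then shows that $I_{g'}^{-1}\circ I_g$ is an isometry from $\hat g$ to
$\hat g'$. The third shows that it preserves orientation.

A countable, uniformly dense set of compactly supported $f$, $J$ and $\omega$
suffices for this argument. The corresponding labels $w_1,w_2,\dots$ define a
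continuous map $\Pi$ from the Polish space of generic metrics to
$\mathbb R^{\mathbb N}$, whose fibres are the conformal geometries. An invariant
Borel set and its complement have disjoint analytic images under $\Pi$. By
Lusin's theorem \cite{Kechris} these are separated by a Borel set, so the
invariant set is the preimage of a Borel set.

The invariant functions are therefore $L^2(\mathbb R^{\mathbb N},\Pi_*\nu)$. In
this space the functions $\exp(i\sum_{j\le n}s_jw_j/\ell^2)$ have dense span, by
uniqueness of the Fourier transform. Each of them is one of our states, because
real labels form a vector space. This proves the claim.

In the linearized theory the measure is known, and we recover delta-function
normalization mode by mode. (Linearized states were studied in \cite{FS,MB}.) A
normalized mode with $\sigma=1$ has the general solution
\begin{equation}
h=h_0(\cos x+x\sin x)+h_3(\sin x-x\cos x),
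\end{equation}
and the other helicity follows by changing the sign of $\kappa$. The counterpart
of our labels is $W=-\frac12\theta\kappa^3h_0^2+Th_0$, for which the boundary
condition of Section 3.4 reads $\kappa^3(\theta h_0-h_3)=T$. Let
$(q_\theta,p_\theta)$ be the solution of (\ref{lin}) with $h_0=1$ and
$h_3=\theta$. Evaluating the Wronskian gives
$\kappa^3(\theta h_0-h_3)=q_\theta p-p_\theta q$. This is a conserved
self-adjoint operator on $L^2(\mathbb R,dq)$. Whenever $q_\theta\neq0$ its
eigenfunctions are
\begin{equation}
\psi_T(q)=\frac{1}{\sqrt{2\pi\ell^2|q_\theta|}}
\exp\Big(\frac{i}{\ell^2}\,\frac{p_\theta q^2+2Tq}{2q_\theta}\Big),\qquad
\langle\psi_{T'}|\psi_T\rangle=\delta(T-T').
\end{equation}
The zeros of $q_\theta$ are the caustics of Section 2.3.

\section{Concluding Remarks}

The Kodama state extends to real values of the Immirzi parameter with the
Levi-Civita curvature taken to be that of the triad operator. The extension is
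(\ref{realK}), and its phase is (\ref{randono}). It belongs to a family of
invariant, pure phase solutions, which we have classified and shown to be
complete. The picture of \cite{R1}, in which the real states form a family of
momentum eigenstates, survives with a different momentum: the electric Weyl
curvature at future infinity.

These results have three limits. First, the states are asymptotic series, exact
to all orders. Section 2.3 shows that for pure phase states containing de Sitter
space this cannot be improved to a smooth solution of the Hamilton-Jacobi
equation. Second, the operators are defined by point splitting on smooth
connections, and with this definition a local exponent receives no corrections
in $\hbar$. We have not defined them on spin networks. Third, completeness holds
for every measure $\nu$, but we have not singled out the physical one. That
choice should come from the reality of the observables conjugate to the boundary
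geometry, and it remains open beyond the linearized theory.

\begin{thebibliography}{99}
\bibitem{Kodama} H.~Kodama, Phys.\ Rev.\ D \textbf{42} (1990) 2548.
\bibitem{Smolin} L.~Smolin, ``Quantum gravity with a positive cosmological
constant,'' hep-th/0209079.
\bibitem{Witten} E.~Witten, ``A note on the Chern-Simons and Kodama
wavefunctions,'' gr-qc/0306083.
\bibitem{FS} L.~Freidel and L.~Smolin, Class.\ Quant.\ Grav.\ \textbf{21} (2004)
3831.
\bibitem{AHF} S.~Alexander, G.~Herczeg and L.~Freidel, ``An inner product for 4D
quantum gravity and the Chern-Simons-Kodama state,'' arXiv:2212.07446.
\bibitem{ABKP} S.~Alexander et al., ``Quantum gravity, de Sitter space, and
normalizability,'' arXiv:2511.05417.
\bibitem{AB} S.~Alexander and K.~Blakey, ``Quantum de Sitter and analytically
continued Chern-Simons theory,'' arXiv:2608.07467.
\bibitem{R1} A.~Randono, ``Generalizing the Kodama state I: Construction,''
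gr-qc/0611073.
\bibitem{R2} A.~Randono, ``Generalizing the Kodama state II: Properties and
physical interpretation,'' gr-qc/0611074.
\bibitem{Barbero} J.~F.~Barbero, Phys.\ Rev.\ D \textbf{51} (1995) 5507.
\bibitem{Wieland} W.~Wieland, ``Complex Ashtekar variables, the Kodama state and
spinfoam gravity,'' arXiv:1105.2330.
\bibitem{Magueijo} J.~Magueijo, ``Real Chern-Simons wave function,'' Phys.\
Rev.\ D \textbf{104} (2021) 026002.
\bibitem{ASZ} S.~Alexandrov, S.~Speziale and T.~Zlosnik, ``Canonical structure
of minimal varying $\Lambda$ theories,'' arXiv:2104.03753.
\bibitem{PSS} J.~Parry, D.~S.~Salopek and J.~M.~Stewart, Phys.\ Rev.\ D
\textbf{49} (1994) 2872.
\bibitem{dBVV} J.~de Boer, E.~Verlinde and H.~Verlinde, JHEP \textbf{08} (2000)
003.
\bibitem{Freidel} L.~Freidel, ``Reconstructing AdS/CFT,'' arXiv:0804.0632.
\bibitem{CCGPR} T.~Chakraborty, J.~Chakravarty, V.~Godet, P.~Paul and S.~Raju,
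``The Hilbert space of de Sitter quantum gravity,'' arXiv:2303.16315;
``Holography of information in de Sitter space,'' arXiv:2303.16316.
\bibitem{Anderson} M.~T.~Anderson, Math.\ Res.\ Lett.\ \textbf{8} (2001) 171.
\bibitem{MO} O.~Mi\v{s}kovi\'c and R.~Olea, ``Topological regularization and
self-duality in four-dimensional anti-de Sitter gravity,'' arXiv:0902.2082.
\bibitem{Maldacena} J.~Maldacena, ``Einstein gravity from conformal gravity,''
arXiv:1105.5632.
\bibitem{DeWitt} B.~S.~DeWitt, Phys.\ Rev.\ \textbf{160} (1967) 1113.
\bibitem{TW} N.~C.~Tsamis and R.~P.~Woodard, Phys.\ Rev.\ D \textbf{36} (1987)
3641; J.~L.~Friedman and I.~Jack, Phys.\ Rev.\ D \textbf{37} (1988) 3495.
\bibitem{CJD} R.~Capovilla, T.~Jacobson and J.~Dell, Phys.\ Rev.\ Lett.\
\textbf{63} (1989) 2325.
\bibitem{Friedrich} H.~Friedrich, J.\ Geom.\ Phys.\ \textbf{3} (1986) 101.
\bibitem{FG} A.~A.~Starobinsky, JETP Lett.\ \textbf{37} (1983) 66; C.~Fefferman
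and C.~R.~Graham, \emph{The Ambient Metric}, Princeton University Press (2012).
\bibitem{Plebanski} J.~F.~Pleba\'nski, J.\ Math.\ Phys.\ \textbf{18} (1977)
2511.
\bibitem{BK} P.~G.~Bergmann and A.~B.~Komar, Phys.\ Rev.\ Lett.\ \textbf{4}
(1960) 432.
\bibitem{GG} M.~Golubitsky and V.~Guillemin, \emph{Stable Mappings and Their
Singularities}, Springer (1973), Chapter II.4.
\bibitem{Kechris} A.~S.~Kechris, \emph{Classical Descriptive Set Theory},
Springer (1995), Theorem 14.7.
\bibitem{MB} J.~Magueijo and L.~Bethke, ``New ground state for quantum
gravity,'' arXiv:1207.0637.
\end{thebibliography}
\end{document}
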